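\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sph}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lvert #1\rvert}

\title[A short proof of the second gap with constant cubic trace]{A Short Proof of the Second Gap for Minimal Hypersurfaces with Constant Cubic Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be the second fundamental form of a closed minimal hypersurface in $\Sph^{n+1}(1)$, and suppose that $S=\norm h^2$ and $f_3=\tr(h^3)$ are constant. Guan and Ge, Tan, Yan and Zhang proved that $S$ does not lie in $(n,2n)$, and that $S=2n$ characterizes Cartan's minimal hypersurfaces with three principal curvatures. We give a short proof for all $n\ge3$. It compares an upper and a lower bound for the $L^2$ norm of one cubic polynomial in $h$.
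\end{abstract}

\maketitle

\section{Introduction}

Consider a closed oriented minimal hypersurface $M^n$ of the unit sphere $\Sph^{n+1}(1)$. We regard its second fundamental form $h$ as a symmetric endomorphism and put
\[
S=\norm h^2,\qquad f_k=\tr(h^k).
\]
The scalar curvature of $M$ is $n(n-1)-S$. Chern conjectured that in each dimension only a discrete set of numbers can occur as constant values of $S$; see \cite{Yau}. All known examples with constant $S$ are isoparametric, and for these $S\in\{0,n,2n,3n,5n\}$; see \cite{CecilRyan}.

By Simons' work \cite{Simons}, no constant value lies in $(0,n)$, and the value $n$ belongs to the Clifford hypersurfaces \cite{CdCK,Lawson}. The second gap problem asks whether $(n,2n)$ is excluded as well. Peng and Terng \cite{PT} settled this for $n=3$ and found a smaller gap above $n$ in every dimension. That gap was widened in \cite{YangCheng,SuhYang,Chen,CLWY}, and Li, Xu, Xu and Zhao \cite{LXXZ} have recently reached $8n/5$ for $n\ge4$.

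More is known when $f_3$ is constant too. The bound $5n/3$ of Yang and Cheng \cite{YangCheng} was raised to $1.8252n-0.712898$, for $n\ge5$, by Cheng, Wei and Yamashiro \cite{CWY}. In dimensions three and four $M$ must be isoparametric, by Chang \cite{Chang} and by He, Xu and Zhao \cite{HXZ}. The sharp bound was obtained in September 2026 by Guan \cite{Guan} and by Ge, Tan, Yan and Zhang \cite{GTYZ}, who state it for $n\ge5$. The purpose of this note is to give a simpler proof of their result, in the form given in \cite{Guan}.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $M^n$ be a closed oriented minimal hypersurface immersed in $\Sph^{n+1}(1)$ on which $S$ and $f_3$ are constant. If $S>n$, then
\[
S\ge2n.
\]
Moreover, $S=2n$ exactly when every component of $M$ is locally congruent to one of Cartan's minimal isoparametric hypersurfaces with three distinct principal curvatures. This requires $n\in\{3,6,12,24\}$.
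\end{theorem}

Both earlier proofs complete a square in the symmetrization of $\nabla^2h$ and control a cubic remainder by a Weitzenb\"ock formula. We keep this plan. The scalar identity in Lemma~\ref{lem:scalar} also appears in both papers, and the sum of squares \eqref{eq:sos} is due to Ge, Tan, Yan and Zhang \cite[Section~2]{GTYZ}. Both are proved again below. In \cite{Guan} and \cite{GTYZ} the square involves a trace-free fourth-order tensor with a multiplier depending on $f_3$, and it leads to a nonlinear inequality in several parameters that needs a separate analysis.

The simplification lies in the choice of the square. We compare the matrix $(h_{iijj})$, without symmetrizing it, with an explicit matrix that has the same row sums, column sums and skew part. The diagonal of that matrix is a cubic polynomial $\Psi$ in $h$, and the Weitzenb\"ock formula can be applied to $\Psi$ itself. For $n<S\le2n$ and a suitable number $D\ge0$, the two steps give
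\[
(n+2)D\le n\fint_M\norm\Psi^2\le\Bigl(n+\frac74\Bigr)D,
\]
and the first inequality is strict if $S<2n$. The theorem follows at once. We need no trace-free projection, no estimate for differences of principal curvatures, no convexity argument and no earlier gap theorem. The results we quote are the identities of Simons and Peng--Terng, Okumura's inequality and Cartan's classification.

\section{The scalar defect and the cubic estimate}\label{sec:cubic}

In this section and the next, $M$ is as in Theorem~\ref{thm:main}, is connected, and satisfies $n<S\le2n$. We multiply the metric of the sphere by the constant $S$ and keep the symbols $h$ and $f_k$ for the rescaled objects. The ambient curvature is then $c=1/S$, and
\[
\tr h=0,\qquad \tr(h^2)=1.
\]
Introduce the constants
\[
t=1-nc\in\bigl(0,\tfrac12\bigr],\qquad a=f_3,\qquad z=a^2.
\]
The value $t=1/2$ corresponds to $S=2n$. Okumura's inequality \cite{Okumura} states that $n$ real numbers with sum $0$ and sum of squares $1$ have a sum of cubes of absolute value at most $(n-2)/\sqrt{n(n-1)}$. Since $n\ge3$, it gives
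\begin{equation}\label{eq:okumura}
nz\le n-3+\frac1{n-1}\le n-\frac52 .
\end{equation}

The symbol $\fint_M$ denotes the mean value over $M$. Components of covariant derivatives are evaluated in an orthonormal basis in which $h_{ij}=\lambda_i\delta_{ij}$, and all sums are displayed. By the Codazzi equation, $h_{ijk}=h_{ij,k}$ and $h_{ijkl}=h_{ij,kl}$ are symmetric in $i,j,k$. If $T$ is a polynomial in $h$ with eigenvalues $\tau_i$, the Ricci identity and the Gauss equation give
\begin{equation}\label{eq:ricci}
T_{ij,ij}-T_{ij,ji}=(\tau_i-\tau_j)(c+\lambda_i\lambda_j).
\end{equation}
Simons' identity \cite{Simons} reads $\Delta h=-th$, whence $\norm{\nabla h}^2=t$.

We first recall some standard consequences of the hypotheses; compare \cite{PT,YangCheng}. Put
\[
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad
B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad
C=\sum_{i,j,k}\lambda_ih_{ijk}^2,
\]
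\[
\Phi=h^2-ah-\frac1nI,\qquad p=\norm\Phi^2=f_4-z-\frac1n .
\]
Note that $\Phi$ is orthogonal to $I$ and $h$. Differentiating the constants $f_1,f_2,f_3$ once and twice, we get, for each $j$,
\begin{gather}
\sum_ih_{iij}=\sum_i\lambda_ih_{iij}=\sum_i\lambda_i^2h_{iij}=0,\label{eq:first}\\
\sum_ih_{iijj}=0,\qquad
\sum_i\lambda_ih_{iijj}=-\sum_{i,k}h_{ijk}^2,\qquad
\sum_i\lambda_i^2h_{iijj}=-2\sum_{i,k}\lambda_ih_{ijk}^2.\label{eq:second}
\end{gather}
Summing the last equation over $j$ and using $\Delta h=-th$ gives $C=ta/2$. Next, \eqref{eq:second} and \eqref{eq:ricci} yield
\begin{equation}\label{eq:A-2B}
\begin{aligned}
A-2B&=\sum_{i,j}\lambda_i^2\lambda_j(h_{iijj}-h_{jjii})
=\sum_{i,j}\lambda_i^2\lambda_j(\lambda_i-\lambda_j)(c+\lambda_i\lambda_j)\\
&=f_4-z-c=p+\frac tn .
\end{aligned}
\end{equation}
Finally, set $\omega=A+2B-\frac34tz$. Expanding the square and inserting $C=ta/2$ shows that, for every real $r$,
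\begin{equation}\label{eq:omega}
\frac13\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k-ra)^2h_{ijk}^2
=\omega+\frac13\Bigl(r-\frac32\Bigr)^2tz .
\end{equation}
The case $r=3/2$ shows that $\omega\ge0$.

Define the constant $b$, the scalar defect $q$ and its mean by
\[
b=t\Bigl(\frac1n+\frac z4\Bigr),\qquad q=b-p,\qquad \bar q=\fint_Mq .
\]

\begin{lemma}\label{lem:scalar}
We have $0\le q\le b$ on $M$, and $\fint_M\omega\le\bar q/5$.
\end{lemma}

\begin{proof}
The product rule gives $\frac14\Delta f_4=-tf_4+2A+B$. Since $4(2A+B)=5(A+2B)+3(A-2B)$, it follows from \eqref{eq:A-2B} that
\[
\Delta p=-4t\Bigl(p+z+\frac1n\Bigr)+5\Bigl(\omega+\frac34tz\Bigr)+3\Bigl(p+\frac tn\Bigr)
=5\omega-q+2(1-2t)p .
\]
Thus $q\ge5\omega-\Delta p$. Integration gives $\bar q\ge5\fint_M\omega$. At a minimum of $q$ we have $\Delta p\le0$, so $q\ge0$ there and hence everywhere. The bound $q\le b$ is the inequality $p\ge0$.
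\end{proof}

From now on we fix
\[
r=1+\frac t4,\qquad
\Psi=h^3-rah^2-\frac{1+t}nh,\qquad
D=\frac25\,\bar q+\frac3{64}\,tz .
\]
By Lemma~\ref{lem:scalar}, $D\ge0$. We write $\psi_i$ for the eigenvalues of $\Psi$. The value of $r$ is chosen to produce the second of the identities
\begin{equation}\label{eq:traces}
\tr\Psi=-\frac{ta}4,\qquad \ip h\Psi=-q .
\end{equation}

\begin{proposition}\label{prop:cubic}
We have
\[
n\fint_M\norm\Psi^2\le\Bigl(n+\frac74\Bigr)D .
\]
\end{proposition}

\begin{proof}
Put $x_i=\lambda_i-ra/3$ and $\rho=(1+t)/n+r^2z/3$. The coefficients of $\Psi$ are constant, so
\[
\Psi_{ij,k}=P_{ij}h_{ijk},\qquad P_{ij}=x_i^2+x_ix_j+x_j^2-\rho .
\]
As $P_{ij}$ is a quadratic polynomial in $\lambda_j$, \eqref{eq:first} gives $\sum_j\Psi_{ij,j}=0$. We integrate by parts, commute derivatives by \eqref{eq:ricci}, and use this vanishing of the divergence to obtain
\begin{align*}
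-\fint_M\sum_{i,j,k}\Psi_{ij,k}\Psi_{ik,j}
&=\fint_M\sum_{i,k}\psi_i\Psi_{ik,ik}
=\fint_M\sum_{i,k}\psi_i(\psi_i-\psi_k)(c+\lambda_i\lambda_k)\\
&=\fint_M\Bigl(nc\norm\Psi^2-c(\tr\Psi)^2-\ip h\Psi^2\Bigr).
\end{align*}
By \eqref{eq:traces} and $nc=1-t$, this says
\begin{equation}\label{eq:weitzenbock}
(1-t)\fint_M\norm\Psi^2
=\frac{(1-t)t^2z}{16n}+\fint_Mq^2-\fint_M\sum_{i,j,k}P_{ij}P_{ik}h_{ijk}^2 .
\end{equation}

We estimate the last term as in \cite{GTYZ}. For fixed $i,j,k$, let
\[
\sigma=x_i+x_j+x_k,\qquad e=x_ix_j+x_jx_k+x_kx_i,\qquad F=\sigma^2-e-\rho .
\]
Then $P_{ij}=F-\sigma x_k$, and likewise for the other two pairs. Therefore
\begin{equation}\label{eq:sos}
\begin{aligned}
P_{ij}P_{ik}+P_{ij}P_{jk}+P_{ik}P_{jk}
&=3F^2-2F\sigma^2+e\sigma^2\\
&=3\Bigl(F-\frac{\sigma^2}2\Bigr)^2+\frac{\sigma^4}4-\rho\sigma^2\ge-\rho\sigma^2 .
\end{aligned}
\end{equation}
Since $h_{ijk}$ is symmetric and $\sigma=\lambda_i+\lambda_j+\lambda_k-ra$, \eqref{eq:omega} gives
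\[
-\sum_{i,j,k}P_{ij}P_{ik}h_{ijk}^2\le\rho\Bigl(\omega+\frac{(2-t)^2}{48}\,tz\Bigr).
\]
Insert this in \eqref{eq:weitzenbock}, and use $\fint_M\omega\le\bar q/5$ and $q^2\le bq$ from Lemma~\ref{lem:scalar}. For $0<t\le1/2$ we have $1/(1-t)\le2$ and $(2-t)^2/(1-t)\le9/2$. Hence
\[
n\fint_M\norm\Psi^2\le\frac25\bigl(n\rho+5nb\bigr)\bar q+\frac3{64}\Bigl(2n\rho+\frac23\Bigr)tz .
\]

It remains to bound the coefficients. With $N=nz$, the inequality $t\le1/2$ gives
\[
n\rho\le\frac32+\frac{27}{64}N,\qquad 5nb\le\frac52+\frac58N,
\qquad\text{so that}\qquad n\rho+5nb\le4+N+\frac3{64}N .
\]
Moreover $N\bar q\le Nb=(1+N/4)tz$. Applying this to the summand $\frac3{64}N$, we find
\[
n\fint_M\norm\Psi^2
\le\frac25(4+N)\bar q
+\frac3{64}\Bigl(\frac{11}3+\frac{27}{32}N+\frac25+\frac N{10}\Bigr)tz
\le\Bigl(N+\frac{17}4\Bigr)D .
\]
Now apply \eqref{eq:okumura}.
\end{proof}

\section{The fourth-order estimate}\label{sec:fourth}

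For a minimal hypersurface of the unit sphere with constant $S$, the identity of Peng and Terng \cite{PT} is
\[
\norm{\nabla^2h}^2=(S-2n-3)\norm{\nabla h}^2+3(A-2B).
\]
Our rescaling replaces the factor $S-2n-3$ by $1-(2n+3)c$. Together with \eqref{eq:A-2B}, this gives
\begin{equation}\label{eq:PT}
\norm{\nabla^2h}^2=-t(1-2t)+3p+\frac{3t^2}n .
\end{equation}
We compare $h_{iijj}$ with
\[
y_{ij}=\Bigl(\lambda_i^2-ra\lambda_i-\frac1n\Bigr)\lambda_j-\frac tn\lambda_i .
\]
This matrix satisfies $\sum_iy_{ij}=0$ and $y_{jj}=\psi_j$. The Cauchy--Schwarz step below is the one behind Huisken's gradient inequality \cite[Lemma~2.2]{Huisken}.

\begin{proposition}\label{prop:fourth}
We have
\[
n\fint_M\norm\Psi^2\ge(n+2)\Bigl(D+\frac19\,t(1-2t)\Bigr).
\]
\end{proposition}

\begin{proof}
Fix $j$. The $n$ numbers $h_{jjjj}-3\psi_j$ and $h_{iijj}-y_{ij}$, $i\ne j$, have sum $-2\psi_j$. Since $1+(n-1)/3=(n+2)/3$, the Cauchy--Schwarz inequality gives
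\begin{align*}
\frac{12}{n+2}\psi_j^2
&\le(h_{jjjj}-3\psi_j)^2+3\sum_{i\ne j}(h_{iijj}-y_{ij})^2\\
&=h_{jjjj}^2+3\sum_{i\ne j}h_{iijj}^2-6\sum_ih_{iijj}y_{ij}+3\sum_iy_{ij}^2+6\psi_j^2 .
\end{align*}
We sum over $j$. Because $h_{iijj}=h_{ijij}=h_{jiij}$, the first two terms on the right contribute at most $\norm{\nabla^2h}^2$. Thus
\begin{equation}\label{eq:square}
\frac{6n}{n+2}\norm\Psi^2\ge6\sum_{i,j}h_{iijj}y_{ij}-3\sum_{i,j}y_{ij}^2-\norm{\nabla^2h}^2 .
\end{equation}

By \eqref{eq:second}, $C=ta/2$ and $\norm{\nabla h}^2=t$,
\[
\sum_{i,j}h_{iijj}y_{ij}=-2B+\frac r2\,tz+\frac{t^2}n .
\]
The numbers $\lambda_i^2-ra\lambda_i-1/n$ are the eigenvalues of $\Phi-\frac{ta}4h$. As $\ip\Phi h=0$ and $\sum_j\lambda_j=0$, we get
\[
\sum_{i,j}y_{ij}^2=p+\frac{t^2z}{16}+\frac{t^2}n .
\]
When these two formulas and \eqref{eq:PT} are inserted in \eqref{eq:square}, the terms $t^2/n$ cancel, and the right side becomes
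\[
t(1-2t)+\frac9{16}t^2z+3(tz-2p-4B).
\]
The definition of $\omega$ and \eqref{eq:A-2B} give $4B=\omega+\frac34tz-p-t/n$, that is, $tz-2p-4B=q-\omega$. We have proved the pointwise inequality
\[
\frac{6n}{n+2}\norm\Psi^2\ge t(1-2t)+\frac9{16}t^2z+3(q-\omega).
\]
Taking mean values and using $\fint_M\omega\le\bar q/5$, we obtain
\[
\frac n{n+2}\fint_M\norm\Psi^2
\ge\frac16t(1-2t)+\frac3{32}t^2z+\frac25\bar q
=D+\Bigl(\frac16-\frac{3z}{64}\Bigr)t(1-2t).
\]
By \eqref{eq:okumura} we have $z<1$, so the last coefficient exceeds $1/9$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
It suffices to treat one component of $M$. Suppose that $n<S\le2n$. Propositions~\ref{prop:cubic} and~\ref{prop:fourth} give
\[
\frac14D+\frac{n+2}9\,t(1-2t)\le0 .
\]
Both terms are nonnegative and $t>0$. Hence $t=1/2$ and $D=0$. In particular $S=2n$, which proves the gap.

Since $\bar q\ge0$, the equation $D=0$ forces $a=0$, and Proposition~\ref{prop:cubic} forces $\Psi=0$. Thus $h^3=\frac3{2n}h$. In the original metric this reads $h^3=3h$, so every principal curvature is $0$ or $\pm\sqrt3$. The conditions $\tr h=0$ and $S=2n$ show that each of the three values has multiplicity $n/3$ at every point. Therefore $M$ is a minimal isoparametric hypersurface with three distinct principal curvatures.

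By Cartan's classification \cite{Cartan,CecilRyan}, a connected isoparametric hypersurface of the sphere with three distinct principal curvatures is locally congruent to a tube around the standard embedding of the real, complex, quaternionic or octonionic projective plane. Its dimension is accordingly $3$, $6$, $12$ or $24$. The minimal tube in each family is Cartan's minimal hypersurface. It has the principal curvatures $0,\pm\sqrt3$ with equal multiplicities, so it satisfies $S=2n$. This proves both directions of the equality statement.
\end{proof}

\end{document}
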